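\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question*}{Question}
\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Cov}{\mathrm{Cov}}
\DeclareMathOperator*{\avg}{avg}

\title{IC-rigidity for all countably infinite groups}
\author{Claude}
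\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An action on a compact metric space $X$ is \textit{IC-rigid}, in the sense of Kra and Schmieding, if every invariant random compact subset of $X$ is almost surely finite or equal to $X$. Kanigowski, Kasprzak and Lorenzo-Laguno found such actions for $\Z$ and for direct sums of finite abelian groups.

We prove that every countably infinite group has a free minimal IC-rigid action on the Cantor set. If the group is amenable, the action is also uniquely ergodic and mixing, and we describe its twofold self-joinings. If the group is not amenable, the only invariant random compact set is $X$ itself.
\end{abstract}
\maketitle

\section{Introduction}

Let a countable group $G$ act by homeomorphisms on a compact metric space $X$. Then $G$ also acts on the hyperspace $\K(X)$ of nonempty compact subsets of $X$. Kra and Schmieding \cite{KS1} call an invariant Borel probability measure on $\K(X)$ an \textit{invariant random compact} (IRC). They call the action \textit{IC-rigid} if every IRC is concentrated on the finite sets together with $X$. They show that this fails for isometric actions of amenable groups and for the Chacon system, and that it holds for the natural actions of some large groups, such as the Higman--Thompson groups.

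The first examples for abelian groups are due to Kanigowski, Kasprzak and Lorenzo-Laguno. They prove that mixing rank-one subshifts are IC-rigid, and that every infinite direct sum of nontrivial finite abelian groups has an IC-rigid action \cite[Theorems 1 and 2]{KKL}. They also treat certain horocycle flows, with a definition adapted to non-discrete groups. Since then, Kra and Schmieding \cite{KS2} have proved IC-rigidity for some semigroups of dilations of the circle, for a class of linear actions on tori, and for minimal extremely proximal actions. Fish and Sanadhya \cite{FS} have given a pair-correlation criterion and applied it to Zariski-dense semigroups acting on homogeneous spaces.

All of these examples use special features of the acting group. Even for $\Z$ we know of no minimal example in the literature. The rank-one subshifts of \cite{KKL} have a fixed point, and the criterion behind the minimal examples of that paper cannot be met by an infinite system when the group is finitely generated and abelian \cite[Theorem 6]{KKL}. This suggests the following problem.

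\begin{question*}
Which countable groups have an IC-rigid action on an infinite space, and when can the action be chosen minimal?
\end{question*}

A finite group has no such action, since one can average over the orbit of any infinite proper closed set. We show that there is no other obstruction.

\begin{Main}\label{mainA}
Every countably infinite group has a free minimal IC-rigid action on the Cantor set.
\end{Main}

Theorem \ref{mainA} combines two more precise statements. For a measure $\mu$ on $X$ and $u\in G$, let $\Delta^u$ be the image of $\mu$ under $x\mapsto(x,ux)$.

\begin{Main}\label{mainB}
Every countably infinite amenable group $G$ has a free, minimal, uniquely ergodic, IC-rigid action on the Cantor set. The invariant measure $\mu$ is mixing, and every twofold self-joining has the form
\begin{equation}\tag{J}\label{J}
p_\infty\,\mu\times\mu+\sum_{u\in G}p(u)\Delta^u,\qquad p_\infty\ge0,\quad p(u)\geq 0.
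\end{equation}
\end{Main}

For abelian $G$, condition \eqref{J} is the property of twofold minimal self-joinings. Theorem \ref{mainB} extends \cite[Theorem 2]{KKL} from direct sums of finite abelian groups to all countably infinite amenable groups. In particular, it gives minimal uniquely ergodic IC-rigid actions of $\Z$ and of every $\Z^d$.

\begin{Main}\label{mainC}
Every countable nonamenable group has a free minimal action on the Cantor set $X$ whose only IRC is $\delta_X$.
\end{Main}

This characterizes nonamenability, because an amenable group always has an IRC carried by the singletons.

The first step towards Theorem \ref{mainB} also sharpens the criterion \cite[Theorem 5]{KKL}. That result assumes that $G$ is abelian, and asks for mixing and minimal self-joinings of all orders. Order two is enough, and commutativity is not needed.

\begin{Main}\label{mainD}
Let $G$ be a countably infinite amenable group. A minimal, uniquely ergodic, mixing system $(X,G,\mu)$ with twofold minimal self-joinings and without weakly asymptotic pairs is IC-rigid. The assumption on joinings can be weakened to \eqref{J}.
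\end{Main}

The main difficulty in Theorem \ref{mainB} is that weakly asymptotic pairs cannot always be avoided. Mixing and \eqref{J} show only that a proper invariant random compact set contains finitely many points $x_1,\dots,x_k$ such that any further point $x$ stays close to one of them most of the time. We must build a system in which this forces $x$ to be one of the $x_i$.

Our system is an inverse limit of maps that cover most of $G$ by tiles and write a random codeword on each tile. Each step uses two such codes, at very different scales. The upper code ensures that a point which imitates $x_i$ on a fixed proportion of a large tile copies it exactly. A slowly varying parameter of the lower code, which we call the \textit{tone}, prevents $x$ from switching between independent points $x_i$ and $x_l$ within that tile.

Random constructions of this kind go back to Ornstein \cite{Orn}; see also Weiss \cite{Wei} and Danilenko \cite{Dan}. We preserve mixing by controlling correlations uniformly in time, as in Tikhonov's metric \cite{Tik}. The proof of Theorem \ref{mainC} is different. It plants patterns on separated sets, in the spirit of \cite{FTV,BF}, and uses the Furstenberg boundary to decide where to plant them.

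\subsection*{Plan of the paper}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:combi} contains lemmas on packings and random colorings. In Section \ref{sec:dich} we reduce IC-rigidity to a statement about finitely many points and prove Theorem \ref{mainD}. Section \ref{sec:code} constructs the random codes, which are used in Section \ref{sec:amen} to prove Theorem \ref{mainB}. Section \ref{sec:nonamen} proves Theorem \ref{mainC}, and so completes the proof of Theorem \ref{mainA}.

\section{Preliminaries}\label{sec:prelim}

Groups are countable, with identity $e$. Unless stated otherwise, spaces are compact and metrizable, and measures are Borel probability measures. We write $[N]=\{1,\dots,N\}$, and $\avg_{s\in S}$ for the average over a finite set $S$.

\subsection{Amenability}
A \textit{window} is a finite symmetric subset of $G$ containing $e$. For a window $D$, put $\Int_DS=\{s\in S:Ds\subset S\}$. A nonempty finite set $S$ is \textit{$(D,\eps)$-invariant} if $|S\setminus\Int_DS|\le\eps|S|$. This property passes to right translates of $S$. The following two facts are standard.

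\begin{fact}\label{f:lift}
Measures lift through continuous surjections. If the surjection is equivariant for an amenable group, invariant measures have invariant lifts.
\end{fact}

\begin{fact}\label{f:unif}
Let $G$ be amenable and let $f\in C(X)$ satisfy $\int f\,d\rho>a$ for every invariant measure $\rho$. Then there are $D$ and $\eps$ such that $\avg_{s\in S}f(sx)>a$ for every $x\in X$ and every $(D,\eps)$-invariant set $S$.
\end{fact}

\subsection{Joinings and asymptotic pairs}
An invariant measure $\mu$ is \textit{mixing} if $\mu(A\cap u^{-1}A')\to\mu(A)\mu(A')$ as $u\to\infty$, for all Borel sets $A,A'$. A \textit{self-joining} is an invariant measure on $X\times X$ with both marginals equal to $\mu$. The system has \textit{twofold minimal self-joinings} if every ergodic self-joining is $\mu\times\mu$ or $\Delta^u$ with $u$ central. For ergodic $\mu$ this implies \eqref{J}, by ergodic decomposition.

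\begin{defn}[\cite{KKL}]
Fix a F{\o}lner sequence. Two distinct points $x,x'$ are \textit{weakly asymptotic} if $d(gx,gx')\to0$ as $g\to\infty$ along a set of positive upper density.
\end{defn}

\subsection{Colorings}
The group acts on configurations by $(gy)(h)=y(hg)$. For a window $R$, let
\[
\Col(R,q)=\{y\in[q]^G: y(rg)\ne y(g)\text{ for all }g\in G,\ r\in R\setminus\{e\}\}.
\]
No element of $R\setminus\{e\}$ fixes a point of $\Col(R,q)$.

\begin{fact}\label{f:greedy}
Let $q\ge|R|$ and $R'\supset R$. Given $y\in\Col(R',q')$, any partial coloring with values in $[q]$ that is proper for $R$ extends to an element of $\Col(R,q)$, continuously and equivariantly in the data.
\end{fact}

Indeed, for $a=1,\dots,q'$ in turn, give each uncolored $g$ with $y(g)=a$ the least color not yet present on $Rg$.

Let $E$ be a window. A random configuration is \textit{$E$-dependent} if its restrictions to $P$ and $P'$ are independent whenever $EP\cap P'=\emptyset$. It is \textit{finitely dependent} if this holds for some $E$.

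\section{Auxiliary combinatorial lemmas}\label{sec:combi}

Let $\cS$ be a finite family of nonempty finite subsets of $G$, called \textit{shapes}. A \textit{packing} is a set of pairs $(S,c)\in\cS\times G$ with distinct \textit{centers} $c$ and pairwise disjoint \textit{tiles} $Sc$. The site $sc$ has \textit{position} $s$ in its tile. A \textit{packing rule} on a $G$-space $Y$ assigns a packing $\cT(y)$ to each $y\in Y$, so that $(S,c)\in\cT(y)$ if and only if $(S,e)\in\cT(cy)$, and so that this is a clopen condition.

\begin{lem}[Mass transport]\label{l:mt}
Given a packing rule, let $T(y)$ be the tile containing $e$, or $\emptyset$ if there is none. For every invariant measure $\rho$ and bounded Borel function $h$,
\[
\int_{T\ne\emptyset}\avg_{g\in T(y)}h(gy)\,d\rho(y)=\int_{T\ne\emptyset}h\,d\rho=\sum_{S\in\cS}\sum_{s\in S}\int_{(S,e)\in\cT(y)}h(sy)\,d\rho(y).
\]
\end{lem}
\begin{proof}
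The set $\{T\neq\emptyset\}$ is the disjoint union of the sets $s\{y:(S,e)\in\cT(y)\}$, over $s\in S\in\cS$. Split the first two integrals accordingly and use invariance.
\end{proof}

The next lemma is a version of the greedy quasitiling construction of Ornstein and Weiss \cite{OW}; compare \cite{DH}. We need control of the number of shapes.

\begin{lem}\label{l:pack}
Let $H$ be an amenable group, $D$ a window in $H$, and $0<\eps<1$. There are a finite set $F\ni e$ and a family $\cS$ of $(D,\eps)$-invariant subsets of $F$, each of size at least $\eps|F|/3$, with the following property. For every $q$ there is a packing rule on $\Col(F^{-1}F,q)$ with shapes in $\cS$ such that, under every invariant measure, $e$ lies in the $D$-interior of a tile with probability at least $1-\eps$.

If $H$ is infinite and $\beta>0$, then $F$ can be taken arbitrarily large with $|\cS|\le\exp(\beta|F|)$.
\end{lem}
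\begin{proof}
Let $\kappa=\eps/3$. Take a window $D_1\supset D$ and $0<\delta\le\kappa$, to be specified for the last assertion. Choose $F\ni e$ with
\[
\sum_{d\in D_1}|F\mathbin\triangle d^{-1}F|\le\delta\kappa^2|F|.
\]
Let $\cS$ consist of the $(D_1,\delta)$-invariant subsets of $F$ of size at least $\kappa|F|$.

Go through the colors in increasing order. \textit{Accept} a site $c$ of the current color if at least $\kappa|F|$ points of $Fc$ lie outside the translates $Fc'$ accepted earlier, and call the set of these points the \textit{cell} of $c$. Sites of equal color have disjoint translates, so this defines a packing rule. Its shapes are subsets of $F$. We obtain $\cT$ by discarding the cells whose shape is not in $\cS$.

Fix an invariant measure. At most $\kappa|F|$ points of each $Fc$ lie in no cell, so $e$ lies in no cell with probability at most $\kappa$. By Lemma \ref{l:mt}, a given site is accepted with probability at most $1/(\kappa|F|)$. If $e$ lies in a cell but not in its $D_1$-interior, then for some $d\in D_1$ an accepted translate $Fc$ contains exactly one of $e$ and $d$. Then $c\in F^{-1}\mathbin\triangle F^{-1}d$, so this event has probability at most $\delta\kappa$. By Lemma \ref{l:mt} again, $e$ lies in a discarded cell with probability at most $\kappa$. These three probabilities add up to at most $\eps$.

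For the last assertion, take a large window $P$ and let $D_1=D\cup P^2$. Then $|P|\le|PF|\le2|F|$. Let $Q\subset F$ be maximal such that the sets $Pp$, $p\in Q$, are disjoint. Then $|Q|\le2|F|/|P|$, and each $g\in F$ lies in $P^2p(g)$ for some $p(g)\in Q$. A shape $S\in\cS$ differs from $\{g\in F:p(g)\in S\}$ only inside $P^2(S\setminus\Int_{D_1}S)$, which has at most $\delta|P|^2|F|$ elements. Therefore
\[
|\cS|\le2^{2|F|/|P|}\sum_{i\le\delta|P|^2|F|}\binom{|F|}{i}.
\]
This is at most $\exp(\beta|F|)$ if we choose $P$ large and then $\delta$ small.
\end{proof}

Holroyd and Liggett \cite{HL} constructed a stationary $1$-dependent proper $4$-coloring of $\Z$. Part (i) below is a known consequence; see also \cite{Tim}.

\begin{lem}\label{l:fields}
\begin{itemize}
\item[(i)] For every window $R$ there are $q\ge|R|$ and a finitely dependent invariant measure on $\Col(R,q)$.
\item[(ii)] Let $G$ be amenable, $V\ni e$ finite, $N\ge1$ and $\eta>0$. There is a finitely dependent invariant random element of $[N]^G$, uniformly distributed at each site, which is constant on $V$ with probability at least $1-\eta$.
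\end{itemize}
\end{lem}
\begin{proof}
(i) For each $r\in R\setminus\{e\}$, color the cosets $\langle r\rangle g$ independently. Use the Holroyd--Liggett coloring if $r$ has infinite order, and a uniformly random bijection onto $[m]$ if $r$ has order $m$. Take the independent product of these colorings over $r$.

(ii) Choose a finite set $Q$ with $\sum_{v\in V}|Qv\mathbin\triangle Q|\le\eta|Q|$. Give the sites independent uniform priorities in $[0,1]$ and independent uniform marks in $[N]$. Assign to $g$ the mark of the site of highest priority in $Qg$. The values at $e$ and $v$ agree unless the highest priority in $Q\cup Qv$ occurs in $Qv\mathbin\triangle Q$.
\end{proof}

\section{A reduction to finitely many points}\label{sec:dich}

In this section $G$ is infinite and amenable. We show that an ergodic IRC other than $\delta_X$ is shadowed by finitely many of its points, and we deduce Theorem \ref{mainD}. The second moment argument in the proof is a version for joinings of one used in \cite{KS2,FS}.

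\begin{prop}\label{p:dich}
Let $(X,G,\mu)$ be minimal, uniquely ergodic and mixing, and assume \eqref{J}. Let $\theta\ne\delta_X$ be an ergodic IRC. Then there are $k\ge1$ and a random tuple $(K,x_1,\dots,x_k,x)$, where $K$ has law $\theta$ and $x_1,\dots,x_k,x\in K$, with the following properties.
\begin{itemize}
\item[(i)] The law $\lambda$ of $\omega=(K,x_1,\dots,x_k)$ is invariant.
\item[(ii)] If $x\in\{x_1,\dots,x_k\}$, then $K=\{x_1,\dots,x_k\}$.
\item[(iii)] Let $E_n(\omega)$ be finite sets depending measurably on $\omega$. Suppose that, for all $D$ and $\eps$, their nonempty values are $(D,\eps)$-invariant once $n$ is large. Suppose also that $\int_{E_n\neq\emptyset}\avg_{g\in E_n}\delta_{g\omega}\,d\lambda\le\lambda$. Then for every $\eta>0$, the proportion of $g\in E_n$ with $\min_id(gx,gx_i)\ge\eta$ tends to $0$ in probability. (It is taken to be $0$ when $E_n=\emptyset$.)
\end{itemize}
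\end{prop}
\begin{proof}
Consider the compact $G$-spaces $\Omega_k=\{(K,x_1,\dots,x_k):x_i\in K\}$. Call $k$ \textit{admissible} if $\theta$ has an invariant lift to $\Omega_k$ under which the $x_i$ are almost surely distinct. By Fact \ref{f:lift}, $k=1$ is admissible.

\begin{claim*}
There is a largest admissible $k$.
\end{claim*}
\begin{proof}
Since $\theta\ne\delta_X$, some nonempty open set $U$ is missed by $K$ with positive probability. Take a continuous $f:X\to[0,1]$ vanishing outside $U$, with $a=\int f\,d\mu>0$. Put $C(u)=\int f\cdot(f\circ u)\,d\mu-a^2$. Given $\eta>0$, the set $D=\{u:|C(u)|>\eta\}$ is finite, by mixing.

Let $k$ be admissible. The law of $(x_i,x_j)$ is a self-joining, with coefficients $p_{ij}(u)$ in \eqref{J}. We have $\sum_up_{ij}(u)\le1$. Also $p_{ij}(u)$ is at most the probability that $x_j=ux_i$, and the $x_j$ are distinct, so $\sum_jp_{ij}(u)\le1$. Hence
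\[
\operatorname{Var}\Big(\frac1k\sum_if(x_i)\Big)=\frac1{k^2}\sum_{i,j}\sum_up_{ij}(u)C(u)\le\eta+\frac{|D|}k.
\]
By Chebyshev's inequality, $\theta(K\cap U=\emptyset)\le a^{-2}(\eta+|D|/k)$. For small $\eta$ this bounds $k$.
\end{proof}

Let $k$ be this number and $\lambda$ a corresponding lift. The points $(\omega,x)\in\Omega_{k+1}$ for which $x$ is a point of $K$ farthest from $\{x_1,\dots,x_k\}$ form a closed set that projects onto $\Omega_k$. Any lift of $\lambda$ to this set satisfies (i) and (ii).

Suppose that (iii) fails. Choose $g$ uniformly in $E_n$, and consider the resulting subprobability laws of $(g\omega,gx)$. They have a weak$^*$ limit point that charges the closed set $\{\min_id(x,x_i)\ge\eta\}$. This limit is invariant, and its projection to $\Omega_k$ is at most $\lambda$. Restrict it to the invariant set $\{x\notin\{x_1,\dots,x_k\}\}$ and normalize. The law of $K$ is then invariant and absolutely continuous with respect to $\theta$, so it equals $\theta$. Thus $k+1$ is admissible, a contradiction.
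\end{proof}

By ergodic decomposition, such a system is IC-rigid provided that $x\in\{x_1,\dots,x_k\}$ almost surely, for every $\theta$ as above.

\begin{proof}[Proof of Theorem \ref{mainD}]
Apply (iii) to the F{\o}lner sequence $(E_n)$ that defines upper density. Along a subsequence, the convergence holds almost surely for all $\eta=1/m$. Fix such an outcome. For every $m$, one of the sets $P_{i,m}=\{g:d(gx,gx_i)<1/m\}$ has upper density at least $1/k$. These sets decrease in $m$, so one index $i$ works for all $m$.

Choose $n_1<n_2<\cdots$ with $|P_{i,m}\cap E_{n_m}|\ge|E_{n_m}|/(2k)$. The set $\bigcup_m(P_{i,m}\cap E_{n_m})$ has positive upper density, and $d(gx,gx_i)\to0$ along it. As there are no weakly asymptotic pairs, $x=x_i$.
\end{proof}

\section{Random codes}\label{sec:code}

Again $G$ is infinite and amenable. This section constructs the maps from which our inverse limit is assembled.

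\begin{defn}
A \textit{model} is a pair $(Z,\nu)$ with $Z=\Col(R,2q)\times\Lambda^G$, where $q\ge|R|$ and $\Lambda$ is a nonempty finite set. Here $\nu$ is a finitely dependent invariant measure on $Z$ under which only the colors $1,\dots,q$ occur.
\end{defn}

A code will map $Z'\times\Sigma^G$ to $Z$, where $Z'=\Col(R',2q')\times[L]^G$ and $\Sigma$ is finite. So an input $\xi=(y,t)$ carries at each site a color, a \textit{label} in $[L]$, and a \textit{tone} in $\Sigma$. Its colors will determine a packing. The \textit{type} of a tile $(S,c)$ is the triple $\tau$ formed by $S$ and by the label and tone at $c$. We call $(\tau,c)$ a \textit{typed tile} of $\xi$, and we give the site $sc$ the \textit{address} $\alpha_\xi(sc)=(\tau,s)$. Sites outside the tiles have no address.

For $A,A'\subset Z$, write $\Cov(u)=\nu(A\cap u^{-1}A')-\nu(A)\nu(A')$. For addresses $a,a'$, put
\[
\Gamma(a,a')=\Cov(s's^{-1})\quad\text{if }a=(\tau,s)\text{ and }a'=(\tau,s')\text{ have the same type}.
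\]
Put $\Gamma(a,a')=0$ if the types differ or an address is undefined.

\begin{prop}\label{p:code}
Let $(Z,\nu)$ be a model and let $\cA$ be an algebra of subsets of $Z$ determined by the coordinates in a window $D\supset R$. Let $\Sigma$ be a nonempty finite set and $0<\eps<1$. Then there exist:
\begin{itemize}
\item a model $(Z',\nu')$, with $Z'=\Col(R',2q')\times[L]^G$, $R'\supset D$ and $L\ge1/\eps$, whose labels are independent, uniform, and independent of the colors;
\item a packing rule depending only on the colors, whose shapes form a family $\cS$ of $(D^2,\eps)$-invariant subsets of a finite set $F\ni e$;
\item a codeword $w_\tau\in Z$ for each type $\tau$, and a continuous equivariant map $\varphi:Z'\times\Sigma^G\to Z$.
\end{itemize}
They have the following properties, for all $A,A'\in\cA$. Call a site \textit{deep} if it lies in the $D^2$-interior of a tile.
\begin{itemize}
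\item[(a)] Under every invariant measure, $e$ is deep with probability at least $1-\eps$. If $g$ is deep and $\alpha_\xi(g)=(\tau,s)$, then $g\varphi(\xi)$ and $sw_\tau$ agree on $D$.
\item[(b)] Every invariant measure $\rho$ on $Z'\times\Sigma^G$ satisfies $|\rho(\varphi^{-1}A)-\nu(A)|\le4\eps$.
\item[(c)] For every $t\in\Sigma^G$ and $u\in G$,
\[
\big|\nu'\{y:\varphi(y,t)\in A\cap u^{-1}A'\}-\nu(A\cap u^{-1}A')\big|\le4\eps.
\]
\item[(d)] There is a clopen set $\Bad\subset Z'\times\Sigma^G$, independent of $A$ and $A'$, such that $\nu'\{y:(y,t)\in\Bad\}\le\eps|F|^{-4}$ for every constant $t$. For every $\xi\notin\Bad$, every type $\tau$ with shape $S$, and every $c\in F^{-1}$,
\begin{equation}\label{e:test}
\Big|\avg_{s\in S}\Big[\big(\one_A(sw_\tau)-\nu(A)\big)\one_{A'}\big(sc\,\varphi(\xi)\big)-\Gamma\big((\tau,s),\alpha_\xi(sc)\big)\Big]\Big|\le3\eps.
\end{equation}
\end{itemize}
\end{prop}

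In (d), the pair $(\tau,c)$ need not be a typed tile of $\xi$. The inequality says that $\varphi(\xi)$ correlates with a translated codeword only where it uses that same codeword.

\begin{proof}
Choose a window $E\supset D$ such that $\nu$ is $E$-dependent. Set
\[
M=4|D||E^5|+1,\qquad\beta=\eps^3/(12M^2).
\]
Apply Lemma \ref{l:pack} to $E^5$, $\eps$ and $\beta$, with $F$ large. Put $L=|F|$ and $R'=D\cup F^{-1}F$. Let $\nu'$ be the product of a measure from Lemma \ref{l:fields}(i) and the uniform measure on labels.

By Fact \ref{f:greedy}, the colors of $\xi$ determine a configuration $\chi(\xi)\in Z$ that uses only the colors $q+1,\dots,2q$ and one fixed element of $\Lambda$. Choose the codewords independently with law $\nu$, and define
\[
\varphi(\xi)(g)=\begin{cases}w_\tau(s)&\text{if }\alpha_\xi(g)=(\tau,s)\text{ and $g$ is in the $R$-interior of its tile},\\ \chi(\xi)(g)&\text{otherwise}.\end{cases}
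\]
Two $R$-adjacent sites that both fall under the first case lie in the same tile, and the two cases use disjoint sets of colors. So $\varphi(\xi)\in Z$, and (a) holds.

\begin{claim*}
For fixed $\xi,\tau,c,A,A'$, the inequality \eqref{e:test} fails with probability at most $2M\exp(-2\beta|F|)$.
\end{claim*}
\begin{proof}
The codeword entries are indexed by pairs (type, site). Call $(\tau_1,h)$ and $(\tau_2,h')$ \textit{close} if $\tau_1=\tau_2$ and $h'\in Eh$. If no two members of a family of index sets contain close elements, the corresponding groups of entries are mutually independent.

Let $Y_s$ be the product in \eqref{e:test}, and let $\Gamma_s$ be the term subtracted from it. The first factor of $Y_s$ depends on the entries in $I_s=\{\tau\}\times Ds$. The second depends on the entries in $J_s=\{\alpha_\xi(dsc):d\in D\}$. For $s\in\Int_{E^5}S$ there are two cases.

\textit{Case 1:} $\alpha_\xi(sc)=(\tau,s')$ with $s'\in E^3s$. Then $sc$ is deep and $J_s=\{\tau\}\times Ds'$. The second factor is $\one_{A'}(s'w_\tau)$, so $Y_s$ has mean $\Gamma_s$. Put $O_s=I_s\cup J_s$.

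\textit{Case 2:} otherwise. Then $\Gamma_s=0$, because $\Cov$ vanishes outside $E^3$. Moreover, no element of $J_s$ is close to an element of $I_s$. Indeed, suppose that $\alpha_\xi(dsc)=(\tau,h)$ with $d\in D$ and $h\in EDs$. Then $d^{-1}h\in E^3s\subset S$, so $\alpha_\xi(sc)=(\tau,d^{-1}h)$, and we are in Case 1. Put $O_s=I_s$.

In both cases $O_s\subset\{\tau\}\times E^4s$. Draw an arrow from $s$ to $\tilde s\ne s$ if some element of $I_s\cup J_s$ is close to an element of $\{\tau\}\times E^4\tilde s$. Out-degrees are at most $2|D||E^5|$. Hence $\Int_{E^5}S$ splits into $M$ classes with no arrow inside a class.

Fix a class $Q$, and let $J$ be the union of the $J_s$ over those $s\in Q$ that are in Case 2. The groups of entries indexed by $J$ and by the sets $O_s$, $s\in Q$, are mutually independent. Given the entries in $J$, the variables $Y_s\in[-1,1]$, $s\in Q$, are therefore independent with means $\Gamma_s$. By Hoeffding's inequality,
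\[
\mathbb{P}\Big(\Big|\sum_{s\in Q}(Y_s-\Gamma_s)\Big|>\frac{\eps|S|}M\Big)\le2\exp\Big(-\frac{\eps^2|S|}{2M^2}\Big)\le2\exp(-2\beta|F|).
\]
Sum over the classes. The sites outside $\Int_{E^5}S$ contribute at most $2\eps$ to the average.
\end{proof}

Let $\Bad$ be the set of inputs for which \eqref{e:test} fails for some $\tau,c,A,A'$. It is clopen. By the claim, a fixed input lies in $\Bad$ with probability at most $2M|\Sigma||\cA|^2|F|^2\exp(-\beta|F|)$. By Fubini's theorem and Markov's inequality, (d) holds with probability tending to $1$ as $|F|\to\infty$.

We also require that
\begin{equation}\label{e:labels}
\Big|\avg_{\ell\in[L]}\one_A(sw_{(S,\ell,\sigma)})\one_{A'}(s'w_{(S,\ell,\sigma)})-\nu(s^{-1}A\cap s'^{-1}A')\Big|\le\eps
\end{equation}
for all $S\in\cS$, $\sigma\in\Sigma$, $s,s'\in S$ and $A,A'\in\cA$. By Hoeffding's inequality, this fails with probability at most $2|\Sigma||\cA|^2|F|^2\exp((\beta-2\eps^2)|F|)$, which also tends to $0$. Fix $F$ and codewords for which (d) and \eqref{e:labels} hold.

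To prove (b), apply \eqref{e:test} with $A'=Z$ to any input outside $\Bad$. This gives $|\avg_{s\in S}\one_A(sw_\tau)-\nu(A)|\le3\eps$ for every type. Now use (a) and Lemma \ref{l:mt}.

To prove (c), condition on the colors. With probability at least $1-2\eps$, both $e$ and $u$ lie in $E^5$-interiors of tiles. If they lie in the same tile, their positions are $s$ and $us$. By \eqref{e:labels}, the conditional probability is then within $\eps$ of $\nu(A\cap u^{-1}A')$. If they lie in different tiles, the two labels are independent, so the conditional probability is within $2\eps$ of $\nu(A)\nu(A')$. This equals $\nu(A\cap u^{-1}A')$, since $u\notin E^5$.
\end{proof}

\section{Amenable groups have minimal IC-rigid actions}\label{sec:amen}

We now prove Theorem \ref{mainB}. Let $G$ be infinite and amenable, and fix windows $\{e\}=G_0\subset G_1\subset\cdots$ exhausting $G$.

\subsection{The construction}
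We define models $(Z_n,\nu_n)$, integers $L_n$, finite algebras $\cA_n$ of clopen subsets of $Z_n$, and continuous equivariant maps $\pi_n:Z_{n+1}\to Z_n$. Start with $Z_0=\Col(\{e\},2)\times[1]^G$, its unique model measure, $L_0=1$, and the trivial algebra.

Suppose that the data with index $n$ are given, and let $R_n$ be the window in the definition of $Z_n$. Choose a window $D_n\supset R_n\cup G_n$ that determines the sets in $\cA_n$, and put
\[
\eps_n=2^{-n-5}L_n^{-2}.
\]
The objects introduced in the next three paragraphs depend on $n$, which we suppress.

\smallskip
\textit{The lower code.} Apply Proposition \ref{p:code} to $(Z_n,\nu_n)$, $\cA_n$, $D_n$ and $\eps_n$, with $\Sigma=\{0,1,\dots,n+1\}$. We obtain $(Z',\nu')$, $R'$, $L$, $F$, $\cS$, $(w_\tau)$, $\varphi$ and $\Bad$. Let $B$ be the union of $\Bad$ and the set of inputs whose tone vanishes somewhere on $F^{-1}$.

\smallskip
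\textit{The upper code.} Choose a window $D'\supset R'\cup FF^{-1}$ and a number $\eps'>0$ with the following properties.
\begin{itemize}
\item The restriction of $\xi$ to $D'$ determines $\alpha_\xi(e)$, and decides whether $\xi\in B$ and whether $\varphi(\xi)\in A$, for each $A\in\cA_n$.
\item For every input, the lower tiles cover a proportion at least $1-2\eps_n$ of every $(D',\eps')$-invariant set. This is possible by (a) and Fact \ref{f:unif}.
\item We have $\eps'|D'|\le\eps_n$ and $\eps'|\cS||F|L\le\eps_n$.
\end{itemize}
Let $\cA'$ consist of all subsets of $Z'$ determined by $D'$. Apply Proposition \ref{p:code} to $(Z',\nu')$, $\cA'$, $D'$ and $\eps'$, with a single tone. We obtain a model $(Z'',\nu'')$, a set $F'$, codewords $w'_\tau$, a map $\psi:Z''\to Z'$, and a set $\Bad'\subset Z''$. Let $L_{n+1}$ be the number of labels of $Z''$, so that $L_{n+1}\ge1/\eps_n>L_n$. Upper shapes have nonempty $D'$-interior, so $D'\subset F'F'^{-1}$.

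\smallskip
\textit{The tones.} Put $V=F'F'^{-1}F'$, which contains $F'$ and $D'$. Let $\sigma$ be the measure on $[n+1]^G$ given by Lemma \ref{l:fields}(ii) for $V$ and $\eta=\eps'/|F'|$. Define the model
\[
Z_{n+1}=Z''\times[n+1]^G,\qquad\nu_{n+1}=\nu''\times\sigma.
\]
For $(z,r)\in Z_{n+1}$, we call $r$ the \textit{raw tone}. An upper tile with center $c$ is \textit{sound} if $r$ is constant on $Vc$ and $vcz\notin\Bad'$ for all $v\in V$. Let $t(g)=r(c)$ if $g$ lies in a sound upper tile with center $c$, and let $t(g)=0$ otherwise. Set
\[
\Psi(z,r)=(\psi(z),t),\qquad\pi_n=\varphi\circ\Psi.
\]
The tone $t$ is constant on each upper tile. If $b\in F'F'^{-1}$ lies in an upper tile with center $c$, then $c^{-1}\in V$, that is, $e\in Vc$. This gives the property for which the tones were designed:
\begin{equation}\label{e:sound}
\text{if }t(b)\ne0\text{ for some }b\in F'F'^{-1},\text{ then }t(b)=r(e)\text{ and }z\notin\Bad'.
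\end{equation}

Finally, let $\cA_{n+1}$ be the algebra generated by $\pi_n^{-1}\cA_n$, by $\Psi^{-1}B$, and by the preimages of all subsets of $Z_j$, $j\le n+1$, that are determined by $G_{n+1}$. From now on, a subset of $Z_j$ and its preimages are denoted by the same letter.

\begin{lem}\label{l:step}
For $A,A'\in\cA_n$ and $u\in G$,
\[
|\nu_{n+1}(A\cap u^{-1}A')-\nu_n(A\cap u^{-1}A')|\le14\eps_n,\qquad\nu_{n+1}(\Psi^{-1}B)\le9\eps_n.
\]
\end{lem}
\begin{proof}
Under $\nu_{n+1}$, the soundness condition fails at a given $c$ with probability at most $\eps'/|F'|+|V|\eps'|F'|^{-4}\le2\eps'/|F'|$. So $e$ fails to lie in a sound tile with probability at most $3\eps'$. On sound tiles $t=r$. Hence $t=r$ on $D'$ outside an event of probability $3\eps_n$, and likewise on $D'u$.

For the first estimate, replace $t$ by $r$, at a cost of $6\eps_n$, and condition on $r$. The sets $\{y:\varphi(y,r)\in A\}$ and $\{y:\varphi(y,ur)\in A'\}$ belong to $\cA'$. By (c) for $\psi$, we may replace the law of $\psi(z)$ by $\nu'$, at a cost of $4\eps'$. Now apply (c) for $\varphi$.

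For the second estimate, note that $t$ equals the nonzero constant $r(e)$ on $D'$ outside an event of probability $3\eps_n+\eps'$. For each nonzero constant tone, the corresponding section of $B$ lies in $\cA'$ and has $\nu'$-measure at most $\eps_n$. By (b) for $\psi$, it has $\psi_*\nu''$-measure at most $\eps_n+4\eps'$.
\end{proof}

Let $Z_\infty$ be the inverse limit of the maps $\pi_n$. It is nonempty, compact, metrizable and zero-dimensional. The action on it is free, since $R_{n+1}\supset G_n$. The algebras $\cA_n$ increase, and their union is the algebra of clopen subsets of $Z_\infty$.

Through its coordinate in $Z_{n+1}$, a point $x\in Z_\infty$ has upper tiles, raw tones, tones, lower tiles and lower addresses \textit{at step $n$}. We write $B_n$ for the set $\Psi^{-1}B\in\cA_{n+1}$ of that step.

\subsection{Invariant measures and joinings}

\begin{prop}\label{p:erg}
The system $Z_\infty$ has a unique invariant measure $\mu$. It is mixing and satisfies \eqref{J}.
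\end{prop}
\begin{proof}
By (b), every invariant measure $\mu$ satisfies
\begin{equation}\label{e:one}
|\mu(A)-\nu_n(A)|\le4\eps_n\qquad(A\in\cA_n).
\end{equation}
So $\mu(A)=\lim_n\nu_n(A)$ for every clopen set $A$, which proves uniqueness. By Lemma \ref{l:step} and \eqref{e:one}, $\mu(B_n)\to0$. Summing the first estimate of that lemma gives, for $A,A'\in\cA_n$, $u\in G$ and $m\ge n$,
\begin{equation}\label{e:two}
|\nu_m(A\cap u^{-1}A')-\nu_n(A\cap u^{-1}A')|\le2^{-n}L_n^{-2}.
\end{equation}
The same bound holds with $\mu$ in place of $\nu_m$.

Fix clopen sets $A,A'$, and let $\Cov_n$ and $\Cov_\mu$ be their covariance functions under $\nu_n$ and $\mu$. By \eqref{e:two}, $\Cov_n\to\Cov_\mu$ uniformly on $G$. Each $\Cov_n$ has finite support, so $\Cov_\mu$ vanishes at infinity. Thus $\mu$ is mixing.

Let $\lambda$ be a self-joining. For large $n$, and using the lower code at step $n$, define
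\[
h_n(x,x')=\big(\one_A(sw_\tau)-\nu_n(A)\big)\one_{A'}(x')-\Gamma\big(\alpha_x(e),\alpha_{x'}(e)\big)
\]
if $\alpha_x(e)=(\tau,s)$, and $h_n(x,x')=0$ if $e$ has no address for $x$. A lower tile of $x$ containing $e$ has its center in $F^{-1}$. The average of $h_n(gx,gx')$ over this tile is the expression in \eqref{e:test} for $x'$. Lemma \ref{l:mt} therefore gives $|\int h_n\,d\lambda|\le3\eps_n+2\mu(B_n)$.

By (a), we may replace $\one_A(sw_\tau)$ by $\one_A(x)$ outside a set of measure $\eps_n$. Hence
\[
\lambda(A\times A')-\mu(A)\mu(A')=\sum_up_n(u)\Cov_n(u)+o(1).
\]
Here $p_n(u)$ is the probability that the two addresses of $e$ are $(\tau,s)$ and $(\tau,us)$ for some $\tau$ and $s$. The numbers $p_n(u)$ do not depend on $A$ or $A'$, and $\sum_up_n(u)\le1$. Pass to a subsequence on which $p_n\to p$ pointwise. Since $\Cov_\mu$ vanishes at infinity, the right side tends to $\sum_up(u)\Cov_\mu(u)$. This is \eqref{J}, with $p_\infty=1-\sum_up(u)$.
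\end{proof}

Let $X$ be the support of $\mu$. Every nonempty closed invariant subset of $X$ carries an invariant measure, which must be $\mu$. So $X$ is minimal. It is infinite by freeness, and hence it is a Cantor set. It remains to prove that $X$ is IC-rigid.

\subsection{Proof of Theorem \ref{mainB}}
We first show that a difference between lower tiles, at any late step, is detected by one fixed clopen set.

\begin{lem}\label{l:detect}
For every $k$ there are a clopen set $U$ and $\gamma>0$ such that the following holds for all large $n$ and all $x,x_1,\dots,x_k\in X$. Let $(\tau,c)$ be a typed lower tile of $x$ at step $n$ that is not a typed lower tile of any $x_i$. Suppose that it contains a site $g$ with $gx_i\notin B_n$ for all $i$. Then a proportion at least $\gamma$ of its sites $h$ satisfy $hx\in U$ and $hx_i\notin U$ for all $i$.
\end{lem}
\begin{proof}
Choose $j$ with $L_j\ge24k$, and let $U\in\cA_j$ be the event that the label at $e$ in $Z_j$ equals $1$. Labels are independent and uniform under $\nu_j$. By \eqref{e:two}, for $n\ge j$,
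\[
\frac1{2L_j}\le\nu_n(U),\ \mu(U)\le\frac2{L_j},\qquad\nu_n(U\cap u^{-1}U)\le\frac2{L_j^2}\quad(u\ne e).
\]
After translating, we may assume $g=e$, so that $c\in F^{-1}$. Let $S$ be the shape of $\tau$. By Fact \ref{f:unif}, $\avg_{s\in S}\one_U(scx')=\mu(U)+o(1)$ as $n\to\infty$, uniformly in $x'$ and in the tile.

Apply \eqref{e:test} to $x_i$, with $A=A'=U$. We never have $\alpha_{x_i}(sc)=(\tau,s)$, so each term $\Gamma$ is at most $2L_j^{-2}$. Also $\one_U(sw_\tau)=\one_U(scx)$ whenever $sc$ is deep. Hence
\[
\avg_{s\in S}\one_U(scx)\one_U(scx_i)\le\nu_n(U)\mu(U)+2L_j^{-2}+o(1)\le6L_j^{-2}+o(1).
\]
The required proportion is thus at least $1/(2L_j)-6kL_j^{-2}-o(1)\ge1/(4L_j)-o(1)$. Take $\gamma=1/(5L_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Let $\theta\ne\delta_X$ be an ergodic IRC, and take $(K,x_1,\dots,x_k,x)$ from Proposition \ref{p:dich}. We must show that $x\in\{x_1,\dots,x_k\}$ almost surely. We work at step $n$, and call an event \textit{likely} if its probability tends to $1$ as $n\to\infty$.

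Let $T_i$ be the upper tile of $x_i$ containing $e$. By (a), it is likely that all the $T_i$ exist and that $e$ is deep in each of them. Note that $T_i\subset F'F'^{-1}$. By Lemma \ref{l:mt}, Proposition \ref{p:dich}(iii) applies with $E_n=T_i$.

Call a site $g\in T_i$ \textit{$l$-good} if it is deep in $T_i$, if $gx_l\notin B_n$, and if $g$ has a lower address for $x$ that equals its lower address for $x_l$. For a deep site $g\in T_i$, any lower tile containing $g$ lies in $FF^{-1}g\subset T_i$, and so does its center.

\begin{claim}\label{c1}
It is likely that, in every $T_i$, at least half of the sites are $l$-good for some $l$.
\end{claim}
\begin{proof}
The sites of $T_i$ that are not deep, or that lie in no lower tile of $x$, form a proportion at most $\eps'+2\eps_n$. By Lemma \ref{l:mt}, the sites $g$ with $gx_l\in B_n$ for some $l$ have expected proportion at most $k\mu(B_n)$.

Any other site that is not good lies in a lower tile of $x$ that is contained in $T_i$ and to which Lemma \ref{l:detect} applies. These tiles are disjoint. So the number of such sites is at most
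\[
\gamma^{-1}\,\#\{h\in T_i:hx\in U\text{ and }hx_l\notin U\text{ for all }l\}.
\]
The set $U$ is clopen and does not depend on $n$. By Proposition \ref{p:dich}(iii), this number divided by $|T_i|$ tends to $0$ in probability.
\end{proof}

Let $z$ be the $Z''$-coordinate of $x$.

\begin{claim}\label{c2}
If some $T_i$ contains an $l$-good site, then $x$ and $x_l$ have the same raw tone at $e$, and $z\notin\Bad'$.
\end{claim}
\begin{proof}
Let $g$ be such a site and let $b\in F'F'^{-1}$ be the center of its lower tile. The points $x$ and $x_l$ have the same tone at $b$, since this tone is part of the address of $g$. The tone is nonzero, since $gx_l\notin B_n$. Apply \eqref{e:sound} to both points.
\end{proof}

\begin{claim}\label{c3}
It is likely that the following holds for all $i,l$. If $x_i$ and $x_l$ have the same raw tone at $e$, then $|T_l|=|T_i|$ and every deep site of $T_i$ lies in $T_l$.
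\end{claim}
\begin{proof}
Write the law of $(x_i,x_l)$ in the form \eqref{J}. By dominated convergence, it is enough to treat each component separately. Under $\mu\times\mu$, the raw tones at $e$ agree with probability at most $1/(n+1)+4\eps_{n+1}$, by \eqref{e:one}. This tends to $0$.

The action is free, so $\mu$ has no atoms and $p(u)$ is exactly the probability that $x_l=ux_i$. By invariance, $p(gug^{-1})=p(u)$ for all $g$. Thus if $p(u)>0$, the conjugacy class of $u$ is finite, and it is contained in $D'$ for large $n$. Suppose that $x_l=ux_i$ and that $e$ is deep in $T_i$. Then $u\in T_i$, so $T_l=T_iu^{-1}$. For $g$ deep in $T_i$ we have $gu=(gug^{-1})g\in T_i$, that is, $g\in T_l$.
\end{proof}

Assume that all these likely events occur. Then $T_1$ contains an $i$-good site for some $i$. By Claim \ref{c2}, $z\notin\Bad'$, and $x$ has the same raw tone at $e$ as $x_i$. In $T_i$, there are at least $|T_i|/(2k)$ sites that are $l$-good for one and the same $l$. By Claim \ref{c2}, the points $x_l$, $x$ and $x_i$ have the same raw tone at $e$. By Claim \ref{c3}, these sites lie in $T_l$ and form a proportion at least $1/(2k)$ of it.

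Let $(\tau,c)$ be the typed upper tile of $x_l$ with $T_l=Sc$. Thus $c\in F'^{-1}$.

\begin{claim}\label{c4}
If $n$ is large, then $(\tau,c)$ is also a typed upper tile of $x$.
\end{claim}
\begin{proof}
For $a=(S_0,\ell,s_0)$, let $A_a\in\cA'$ be the event that $e$ has position $s_0$ in a lower tile of shape $S_0$ and label $\ell$. These sets are disjoint, and there are at most $|\cS||F|L$ of them. If $e$ and $u\ne e$ have the same position, they lie in different tiles, whose labels are independent under $\nu'$. Therefore
\[
\nu'(A_a)\le\frac1L,\qquad\sum_a\nu'(A_a\cap u^{-1}A_a)\le\frac1L\quad(u\ne e).
\]
If $sc$ is one of the $l$-good sites above and is deep in $T_l$, then by (a) the configurations $sw'_\tau$ and $sc\,\psi(z)$ lie in the same set $A_a$.

Suppose that $(\tau,c)$ is not a typed upper tile of $x$. Then the upper address of $sc$ for $x$ is never $(\tau,s)$. Since $z\notin\Bad'$, we may apply \eqref{e:test} for $\psi$ with $A=A'=A_a$. Summing over $a$ gives
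\[
\frac1{2k}-\eps'\le\sum_a\avg_{s\in S}\one_{A_a}(sw'_\tau)\one_{A_a}(sc\,\psi(z))\le\frac2L+3\eps'|\cS||F|L\le5\eps_n.
\]
This is false for large $n$.
\end{proof}

Since $e$ is deep in this common upper tile, the $Z'$-coordinates of $x$ and $x_l$ agree on $D'$, by (a). Their tones are both constant on $T_l$. For large $n$, one of our $l$-good sites is deep in $T_l$. The center of its lower tile then lies in $T_l$, and the two tones agree there. So the tones agree on all of $T_l\supset D'$. By the choice of $D'$, no set in $\cA_n$ separates $x$ from $x_l$.

We have shown that it is likely that $x$ lies in the same atom of $\cA_n$ as some $x_l$. These events decrease with $n$, so each has probability $1$. The algebras $\cA_n$ together separate points, and hence $x\in\{x_1,\dots,x_k\}$ almost surely. By Proposition \ref{p:dich}(ii), $K$ is almost surely finite.
\end{proof}

\section{Nonamenable groups have free actions with a single IRC}\label{sec:nonamen}

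This section proves Theorem \ref{mainC}, so $G$ is now nonamenable. We first recall two published results.

\begin{prop}[{\cite[Section 2]{BKKO}}]\label{p:bkko}
The Furstenberg boundary $\partial_FG$ is a minimal, strongly proximal, extremally disconnected compact Hausdorff $G$-space. The stabilizer of each of its points is amenable.
\end{prop}

\begin{prop}[\cite{Hax}]\label{p:hax}
Let a finite graph have maximum degree at most $d$, where $d\geq1$, and let its vertices be partitioned into parts of size at least $2d$. Then some independent set contains one vertex from each part.
\end{prop}

Fix $b\in\partial_FG$. For each $g$ that moves $b$, choose a clopen set containing $b$ but not $gb$. These sets and their translates define a metrizable zero-dimensional factor $B$ of $\partial_FG$. The image of $b$, which we still call $b$, has the same stabilizer as before. In particular $B$ is not a point.

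The space $B$ is minimal and strongly proximal. So for every measure $\rho$ on $B$ and every nonempty open set $V$, we have $\sup_g\rho(g^{-1}V)=1$. It follows that $B$ has no invariant measure. Hence it is infinite and, by minimality, has no isolated points. Since the orbit of $b$ is dense, any subgroup that fixes a nonempty open subset of $B$ pointwise is amenable.

The following observation extends the result of \cite{KS2} on extremely proximal actions.

\begin{lem}\label{l:bdry}
For any $G$-space $Y$, any IRC on $B\times Y$, and any nonempty open set $V\subset B$, the random set $K$ almost surely meets $V\times Y$.
\end{lem}
\begin{proof}
By Fact \ref{f:lift}, we can choose a random point of $K$, not necessarily in an invariant way. Let $\rho$ be the law of its $B$-coordinate. Then $gK$ meets $V\times Y$ with probability at least $\rho(g^{-1}V)$. As $gK$ has the same law as $K$, the lemma follows.
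\end{proof}

Thus $B$ itself has only one IRC, but the action on $B$ need not be free. We obtain freeness by adjoining colorings. Write $Y(R)=B\times\Col(R,|R|)$.

\begin{prop}\label{p:plant}
Let $R$ be a window, $U\subset Y(R)$ a nonempty open set, and $0<\eps<1$. For every sufficiently large window $R'\supset R$, there is a continuous equivariant map $\varphi:Y(R')\to Y(R)$ such that, under every IRC on $Y(R')$, the set $\varphi(K)$ misses $U$ with probability at most $\eps$.
\end{prop}
\begin{proof}
Choose a nonempty clopen set $V\subset B$, a window $D$ and a coloring $y_0\in\Col(R,|R|)$ such that $U\supset V\times\{y:y|_D=y_0|_D\}$. Put $W=DRD$ and $m=2|W|$.

Choose a finite set $F\subset G$ with $|F|\ge2m/\eps$ such that the points $gb$, $g\in F$, are distinct and lie in $V$. Choose a nonempty clopen set $V_0$ such that the sets $gV_0$, $g\in F$, are disjoint subsets of $V$. After shrinking $V_0$ finitely many times, each element of $F^{-1}WF$ either fixes $V_0$ pointwise or maps it to a disjoint set. Let $T$ be the set of elements of the first kind. It is a window in the amenable group $H=\langle T\rangle$. The elements of $F$ lie in distinct left cosets of $H$.

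List the $m$-element subsets of $F$ as $M_1,\dots,M_N$, and choose disjoint nonempty clopen sets $V_1,\dots,V_N\subset V_0$. Apply Lemma \ref{l:pack} to $H$, $T$ and $\eps/(2N)$, obtaining $F_0\subset H$ and a family $\cS$. Let $R'\supset R\cup F_0^{-1}F_0$. Each $\xi\in Y(R')$ then determines a packing of $H$, through the restriction of its coloring to $H$.

Fix $i$ and $S\in\cS$. The sets $M_is$, $s\in S$, are disjoint. Apply Proposition \ref{p:hax} to the graph that joins $g$ to $wg$ for $w\in W\setminus\{e\}$. We obtain a function $\gamma_{i,S}:S\to M_i$ such that no two of the elements $\gamma_{i,S}(s)s$ are adjacent.

Call $\xi\in Y(R')$ \textit{$i$-marked} if its $B$-coordinate lies in $V_i$ and $e$ lies in the $T$-interior of one of its tiles. If that tile has shape $S$ and $e$ has position $s$ in it, put $\gamma(\xi)=\gamma_{i,S}(s)\in M_i$. Let $C$ be the set of all points $\gamma(\xi)\xi$ with $\xi$ marked. It is clopen, and it lies over $V$.

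\begin{claim*}
We have $wC\cap C=\emptyset$ for every $w\in W\setminus\{e\}$.
\end{claim*}
\begin{proof}
Suppose that $w\gamma(\xi)\xi=\gamma(\xi')\xi'$, where $\xi$ is $i$-marked and $\xi'$ is marked. Then $\xi'=h\xi$, where $h=\gamma(\xi')^{-1}w\gamma(\xi)\in F^{-1}WF$. Both points lie over $V_0$, so $h\in T$ and $\xi'$ lies over $V_i$. If $e$ has position $s\in\Int_TS$ for $\xi$, then it has position $hs$ in the same shape for $\xi'$. Therefore $w\,\gamma_{i,S}(s)s=\gamma_{i,S}(hs)hs$, contrary to the choice of $\gamma_{i,S}$.
\end{proof}

Given $\xi\in Y(R')$, assign the color $y_0(d)$ to the site $dg$ whenever $d\in D$ and $g\xi\in C$. This partial coloring is well defined and proper for $R$. Indeed, if $rdg=d'g'$ with $r\in R$ and $g\xi,g'\xi\in C$, the claim gives $g=g'$ and $rd=d'$. Complete the coloring by Fact \ref{f:greedy}, and leave the $B$-coordinate unchanged. This defines $\varphi$, and $\varphi(C)\subset U$.

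Now fix an IRC on $Y(R')$. By Lemma \ref{l:bdry}, $K$ almost surely has a point over $V_i$. The pairs $(K,\xi)$ with $\xi\in K$ lying over $V_i$ form a compact $H$-space. By Fact \ref{f:lift}, the IRC has an $H$-invariant lift to it. By Lemma \ref{l:pack}, $K$ therefore contains an $i$-marked point with probability at least $1-\eps/(2N)$.

With probability at least $1-\eps/2$, this happens for every $i$. In that case each $M_i$ contains an element $g$ with $gK\cap C\ne\emptyset$. So fewer than $m$ elements $g\in F$ satisfy $gK\cap C=\emptyset$. Averaging over $F$ and using invariance,
\[
\mathbb P(K\cap C=\emptyset)\le\frac\eps2+\frac m{|F|}\le\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
We construct windows $R_1\subset R_2\subset\cdots$ exhausting $G$, and maps $Y(R_{n+1})\to Y(R_n)$. Each $Y(R_j)$ has countably many clopen sets. So we can arrange that every clopen subset of every $Y(R_j)$ is treated at infinitely many steps $n\ge j$. To treat a set at step $n$, apply Proposition \ref{p:plant} to its preimage in $Y(R_n)$, with $\eps=2^{-n}$. If the preimage is empty, use $U=Y(R_n)$ instead.

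Let $X$ be the inverse limit. It is nonempty, compact, metrizable and zero-dimensional, and the action on it is free. An IRC on $X$ projects to an IRC on each $Y(R_{n+1})$. So it misses a given nonempty clopen subset of $X$ with probability at most $2^{-n}$, for infinitely many $n$. Hence $K$ almost surely meets every nonempty clopen set, and the IRC is $\delta_X$.

In particular, $X$ has no proper nonempty closed invariant subset. Being minimal, infinite and zero-dimensional, it is a Cantor set.
\end{proof}

Theorems \ref{mainB} and \ref{mainC} together give Theorem \ref{mainA}.

\begin{thebibliography}{BKKO}

\bibitem[BF]{BF} A. Bernshteyn and J. Frisch, \textit{Flows with minimal subdynamics}, arXiv:2509.03139.

\bibitem[BKKO]{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, \textit{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 35--71.

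\bibitem[Dan]{Dan} A. I. Danilenko, \textit{Mixing rank-one actions for infinite sums of finite groups}, Israel J. Math. \textbf{156} (2006), 341--358.

\bibitem[DH]{DH} T. Downarowicz and D. Huczek, \textit{Dynamical quasitilings of amenable groups}, arXiv:1705.07365.

\bibitem[FS]{FS} A. Fish and S. Sanadhya, \textit{Criterion for Glasner property and IC-rigidity for actions on homogeneous space}, arXiv:2611.20816.

\bibitem[FTV]{FTV} J. Frisch, O. Tamuz and P. Vahidi Ferdowsi, \textit{Strong amenability and the infinite conjugacy class property}, Invent. Math. \textbf{218} (2019), 833--851.

\bibitem[Hax]{Hax} P. E. Haxell, \textit{A note on vertex list colouring}, Combin. Probab. Comput. \textbf{10} (2001), 345--347.

\bibitem[HL]{HL} A. E. Holroyd and T. M. Liggett, \textit{Finitely dependent coloring}, Forum Math. Pi \textbf{4} (2016), e9.

\bibitem[KKL]{KKL} A. Kanigowski, K. Kasprzak and M. Lorenzo-Laguno, \textit{IC-rigidity for abelian actions}, arXiv:2609.36397.

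\bibitem[KS1]{KS1} B. Kra and S. Schmieding, \textit{Invariant random compacts}, arXiv:2605.03993.

\bibitem[KS2]{KS2} B. Kra and S. Schmieding, \textit{IC-rigidity and generalizations of a theorem of Mahler}, arXiv:2611.05607.

\bibitem[Orn]{Orn} D. S. Ornstein, \textit{On the root problem in ergodic theory}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. II (1972), 347--356.

\bibitem[OW]{OW} D. S. Ornstein and B. Weiss, \textit{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

\bibitem[Tik]{Tik} S. V. Tikhonov, \textit{A complete metric in the set of mixing transformations}, Sb. Math. \textbf{198} (2007), 575--596.

\bibitem[Tim]{Tim} \'A. Tim\'ar, \textit{Finitely dependent random colorings of bounded degree graphs}, arXiv:2402.17068.

\bibitem[Wei]{Wei} B. Weiss, \textit{Multiple recurrence and doubly minimal systems}, Contemp. Math. \textbf{215} (1998), 189--196.

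\end{thebibliography}

\end{document}
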